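\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\tO}{\widetilde O}
\newcommand{\one}{\mathbf 1}

\title{Total-colouring $C_4$-free graphs of large maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{$C_4$-free} if it has no cycle of length four, induced or not. A graph of maximum degree $\Delta$ is \emph{Type~1} if it can be total-coloured with $\Delta+1$ colours. We give an edge-decomposition theorem for regular $C_4$-free graphs and deduce that every $C_4$-free graph of sufficiently large maximum degree is Type~1. In particular, for large degree there is no Type~2 graph of girth at least five, and five is best possible. It follows that for every large $\Delta$, on $C_4$-free graphs of maximum degree $\Delta$, edge-colouring is NP-complete while the total chromatic number is always $\Delta+1$.
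\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. The \emph{elements} of a graph are its vertices and edges. We write $d_H(v)$ and $N_H(v)$ for the degree and the neighbourhood of $v$ in $H$, and $N^2_H(v)$ for the set of vertices other than $v$ that have a common neighbour with $v$. The subscript is dropped when the graph is $G$. A graph is \emph{$C_4$-free} if any two of its vertices have at most one common neighbour. In such a graph the sets $N(y)\setminus\{v\}$, for $y\in N(v)$, partition $N^2(v)$. Triangles are allowed.

A \emph{total-colouring} gives a colour to each element so that adjacent or incident elements get different colours. The least possible number of colours is the \emph{total chromatic number} $\chi_T(G)$. It is at least $\Delta+1$, where $\Delta$ is the maximum degree. The graph is \emph{Type~1} if $\chi_T(G)=\Delta+1$ and \emph{Type~2} if $\chi_T(G)=\Delta+2$. The Total Colouring Conjecture (TCC) of Behzad and Vizing says that nothing else occurs. Molloy and Reed~\cite{MR} proved that $\chi_T(G)\le\Delta+10^{26}$ for large $\Delta$. Sharper results are known for dense graphs, see~\cite{DMS}.

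Type~2 graphs exist for every $\Delta$, for instance $K_{\Delta,\Delta}$~\cite{BCC}. However, as far as we know, every known example with $\Delta\ge3$ has girth at most four. Brinkmann, Preissmann and Sasaki~\cite{BPS} asked whether there is a Type~2 cubic graph of girth at least five, and the answer is conjectured to be negative, see~\cite{CCFS}. The question makes sense for every $\Delta\ge3$. Borodin, Kostochka and Woodall~\cite{BKW} showed that there is no planar example with $\Delta\ge5$.

Without planarity, the effect of girth has been studied through the fractional relaxation. Reed conjectured that the fractional total chromatic number tends to $\Delta+1$ as the girth grows, and Kardo\v{s}, Kr\'al' and Sereni~\cite{KKS} proved this. Kaiser, King and Kr\'al'~\cite{KKK} obtained the exact value $\Delta+1$ for $\Delta=3$ and for even $\Delta\ge4$, when the girth is large in terms of $\Delta$. The exact value for the other degrees is left as a conjecture in~\cite{KKS}.

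We settle the girth-five question for all large degrees: there is $\Delta_0$ such that every $C_4$-free graph with $\Delta\ge\Delta_0$ is Type~1. For these graphs, this lowers the constant of~\cite{MR} to $1$, one less than the TCC asks for. For $\Delta\ge\Delta_0$ it also gives the exact fractional statement, with girth five and with an ordinary colouring. It would not suffice to forbid induced cycles of length four, since $K_{2n}$ is Type~2. Our $\Delta_0$ is very large, and the proof says nothing about small degrees, in particular about cubic graphs. Table~\ref{t:status} compares the two classes.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|}
\hline
Problem $\setminus$ Class & all graphs & $C_4$-free graphs\\
\hline\hline
total chromatic number & at most $\Delta+10^{26}$~\cite{MR} & exactly $\Delta+1$ $^*$\\
$\Delta$-edge-colourability & NP-complete~\cite{LG} & NP-complete (from~\cite{LG})\\
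$(\Delta+1)$-total-colourability & NP-complete~\cite{MS} & always holds $^*$\\
\hline
\end{tabular}
\caption{Graphs of large fixed maximum degree $\Delta$. Stars mark the new results.}
\label{t:status}
\end{table}

Our plan has a parallel in the work of Machado, de Figueiredo and Trotignon~\cite{MFT} on $\{$square,unichord$\}$-free graphs of maximum degree~3. They set aside a basic block to be coloured last. When the block is sparse, they apply K\"onig's theorem to a bipartite reduced graph and finish path by path. One pattern at the ends of a path has to be avoided, so the rest of the graph is coloured in a way that leaves a favourable precolouring. We too finish on a bipartite block, by K\"onig's theorem and recolouring along paths. Our bad pattern is a two-coloured path whose ends are adjacent and miss the same colour. It cannot occur if all uncoloured vertices lie on one side of the block. No cutset structure is available here, so our block is a spanning subgraph found by a random construction.

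We borrow several ideas. Reducing an edge-colouring problem to a bipartite remainder appears in the work of Perkovi\'c and Reed~\cite{PR}, and decomposition into regular bipartite graphs in that of Ferber and Jain~\cite{FJ}. Removing matchings that avoid vertex colour classes is the approach of Hind, Molloy and Reed~\cite{HMR}. Lemma~\ref{l:ext} adapts Alon's halving argument for the strong chromatic number~\cite{Alon}, and Lemma~\ref{l:stable} is an instance of the semi-random method, as in~\cite{AKS,Kim}.

Section~\ref{s:dec} gives the decomposition theorem. Section~\ref{s:col} uses it to prove the main result.

\section{Decomposing $C_4$-free graphs}
\label{s:dec}

Throughout, $\Delta$ is large and, unless stated otherwise, $G$ is a $\Delta$-regular $C_4$-free graph. We put
\[
\lambda=\ln\Delta,\qquad b=\lambda^{1/100},\qquad q=\lceil\exp(b^{20})\rceil .
\]
We also use an absolute constant $\delta$, chosen in Section~\ref{s:col}, such that $1/\delta$ is an integer at least~$5$. Asymptotic notation refers to $\Delta\to\infty$ and is uniform over graphs and vertices. We write $\tO(x)$ for a quantity of absolute value at most $x\exp(O(\sqrt\lambda))$. Thus $\lambda$ and $q$ are $\tO(1)$, and $\tO(1)\le\Delta^{o(1)}$.

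\subsection{Tools}

An event is \emph{negligible} if its probability is $\Delta^{-\omega(1)}$. Consider events determined by independent random variables, each of probability at most $p$ and each sharing variables with at most $m\ge1$ others. The Lov\'asz Local Lemma says that they can all be avoided if $4pm\le1$, see~\cite{MRbook}. In each of our families of negligible events, an event involves $\Delta^{O(1)}$ variables and a variable is involved in $\Delta^{O(1)}$ events. So the whole family can be avoided, whatever the order of $G$. We signal this step by the words \emph{we may assume}.

The following estimates fail only with negligible probability.
\begin{itemize}
\item[(P1)] A sum of independent terms of absolute value at most $1$ and total variance at most $\mu$ is within $O(\lambda\sqrt\mu+\lambda^2)$ of its mean. This is Bernstein's inequality.
\item[(P2)] A sum of indicators with mean $\mu$, each sharing variables with fewer than $K$ others, is within $O(\lambda\sqrt{K\mu}+K\lambda^2)$ of $\mu$. To see this, split it into $K$ sums of independent terms.
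\item[(P3)] A polynomial of degree at most $3$ in independent uniform signs is within $\lambda^3$ standard deviations of its mean~\cite[Theorem~9.23]{OD}.
\end{itemize}

\begin{lemma}\label{l:random}
Let $F$ be a loopless multigraph of maximum degree at most $3$ and let $n\ge5$. There is a random proper $n$-edge-colouring of $F$ in which a vertex of degree $i$ sees any given colour with probability $i/n$. The colour of an edge is determined by independent variables attached to the edges at bounded distance from it.
\end{lemma}

\begin{proof}
Partition $E(F)$ into five matchings and treat them in turn. Each edge draws a uniform ordering of the colours and takes the first colour not yet on an adjacent edge. By symmetry, its colour is uniform.
\end{proof}

When edges carry weights, the \emph{load} of a vertex is the total weight of its edges. We shall twice use the following weighting to make loads nearly equal. Let $F$ be a graph, $w>0$ a number and $g$ a real function on $V(F)$. Define
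\[
Qf(x)=w\sum_{y\in N_F(x)}f(y),\qquad h=g^2+Qg,\qquad \varphi=h-g,
\]
and give the edge $xy$ weight $w(1+\varphi(x)+\varphi(y))$. The load function is $(Q1)(1+\varphi)+Q\varphi$, which expands to
\begin{equation}\label{e:load}
1+gh+Qh+(Q1-1-g)(1+\varphi).
\end{equation}

\subsection{Bipartite blocks}

We look for a spanning bipartite subgraph that is regular except at some vertices on one side. A uniformly random bipartition is not quite balanced enough for this, so we correct it by moving a few vertices.

\begin{lemma}\label{l:block}
Let $H$ be a spanning subgraph of $G$ with degrees in $\{d,d+1\}$, where $d\ge\Delta/(2q\lambda)$. Let $Z$ contain the vertices of degree $d+1$ and satisfy $|N(v)\cap Z|\le z\Delta$ for all $v$, where $\Delta^{-2/5}\le z\le\Delta^{-1/3}$. Let $\gamma\in\{0,\delta\}$, and let $M$ be a matching of $H$ covering $2\gamma d+\tO(\sqrt\Delta)$ vertices of each $N_H(v)$. Let $r$ be an integer with $d/10\le r\le d/2-\Delta^{2/3}$.

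Then there are a partition $(A,B)$ of $V(G)$, a set $Y\subseteq A\setminus Z$ and a spanning subgraph $R$ of $H$ with sides $A,B$ such that the following hold for all $v$. Here $U_0$ is the set of ends of the edges of $M$ that lie inside $A$.
\begin{itemize}
\item[(a)] $d_R(v)=r-\one_{U_0}(v)-\one_Y(v)$.
\item[(b)] $|N(v)\cap Y|\le2\lambda z\Delta^2/d$.
\item[(c)] $N_H(v)$ has $d/2+\tO(\sqrt\Delta)$ vertices in each of $A$ and $B$, and $\gamma d/2+\tO(\sqrt\Delta)$ in $U_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $a(v)=d_H(v)-d$ and $Pf(v)=\frac1d\sum_{x\in N_H(v)}f(x)$. Put also
\[
\rho=z\Delta/d,\qquad \zeta=\lambda\rho,\qquad \bar\tau=\gamma+\zeta/2,\qquad \beta=\bar\tau/(2r).
\]
Note that $\zeta=o(1)$ and $\beta=\tO(1/\Delta)$.

\medskip\noindent\textbf{Step 1: a random bipartition.}
Give the vertices independent uniform signs $s_v$, and let $u=Ps$. Apply the weighting above to the graph of the edges of $H$ whose ends have opposite signs, with $w=2/d$ and $g=-su$. Here $Qf=Pf-sP(sf)$. Hence $Q1-1-g=a/d$, and
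\begin{align*}
h&=u^2-P(su)+sPu,\\
Qh&=P(u^2)-P^2(su)+P(sPu)-sP(su^2)+sP(sP(su))-sP^3s .
\end{align*}
At a given vertex, $u$, $P(su)$ and $Pu$ have mean zero. The variance of $u$ is $O(1/d)$, and by $C_4$-freeness the other two have variance $O(1/d^2)$.

Now evaluate $P(u^2)$, $P^2(su)$, $P(sPu)$, $P(su^2)$ and $P(sP(su))$ at $v$. Each is $d^{-3}$ times a sum of $O(d^3)$ monomials. These are respectively
\[
s_ys_{y'},\qquad s_ys_t,\qquad s_xs_t,\qquad s_xs_ys_{y'},\qquad s_xs_ys_t,
\]
where $x\in N_H(v)$, $y,y'\in N_H(x)$ and $t\in N_H(y)$. The constant monomial occurs $d^2+O(d)$ times in the first and third sums, and never in the others. By $C_4$-freeness, a non-constant monomial occurs at most six times in a sum, apart from $O(d)$ monomials that occur $O(d)$ times. The exceptions are $s_vs_t$ in the second sum, $s_x$ in the fourth and $s_v$ in the fifth. So all five variances are $O(d^{-3})$.

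Put $\psi=P^2s$. By (P3) and~\eqref{e:load}, we may assume that $\psi=\tO(1/\Delta)$, that all weights are $\frac2d(1+\tO(\Delta^{-1/2}))$, and that the loads are
\[
1+\frac2d+\frac ad-sP\psi+\tO(\Delta^{-3/2}).
\]
By (P2), we may assume at the same time that (c) holds for the partition given by the signs, the positive vertices playing the role of $A$.

\medskip\noindent\textbf{Step 2: moving vertices.}
Let $\eta=\beta+\max|\psi|=\tO(1/\Delta)$. Independently, move each vertex $t$ to the other side with probability
\[
p_t=\eta+s_t(\psi(t)-\beta)/2 .
\]
Let $\Phi$ be the set of moved vertices and $(A,B)$ the new partition. The letter $s$ still denotes the old signs. We may assume that $\Phi$ contains $\tO(1)$ vertices of each $N_H(v)$, and $\tO(1)$ of their partners in $M$. So (c) holds.

Let $R^*$ consist of the edges of $H$ between $A$ and $B$ with at most one end in $\Phi$. Its degrees are $d/2+\tO(\sqrt\Delta)$. Edges with no end in $\Phi$ keep their weights, and the edges at a moved vertex get equal weights summing to~$1$. All weights are still $\frac2d(1+\tO(\Delta^{-1/2}))$. If $v\notin\Phi$, then moving a neighbour $t$ changes the load of $v$ by $2s_vs_t/d+\tO(\Delta^{-3/2})$. Moreover, $2P(sp)=P\psi-\beta+\tO(\Delta^{-3/2})$. So the new load of $v\notin\Phi$ is
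\[
1+\frac2d+\frac{a(v)}d-\beta s_v+e(v)+\tO(\Delta^{-3/2}),
\quad\text{where } e(v)=\frac{2s_v}d\sum_{t\in N_H(v)}s_t(\one_\Phi(t)-p_t).
\]
Note that $e=\tO(1/\Delta)$ everywhere.

Let $\Sigma_v$ be the sum of $re(x)$ over the $x\in N_H(v)$ with $s_x\ne s_v$. It is a linear form in $O(d^2)$ of the independent variables $\one_\Phi(t)-p_t$, each of variance $\tO(1/\Delta)$. By $C_4$-freeness, the coefficient of each $t\ne v$ has absolute value at most $1$. The term of $v$ is $\tO(1)$ if $v\notin\Phi$. By (P1), we may also assume that $\Sigma_v=\tO(\sqrt\Delta)$ for all $v\notin\Phi$.

\medskip\noindent\textbf{Step 3: exact degrees.}
Put each vertex of $A\setminus Z$ in a set $Y'$ independently with probability $\zeta$. We may assume that $|N(v)\cap Y'|\le2\zeta\Delta$ for all $v$, and that every vertex of $B$ has $(1+O(\rho))\zeta d/2+\tO(\sqrt\Delta)$ neighbours in $Y'$ in the graph $R^*$. Let $\tau=\one_{U_0}+\frac12\one_{Y'}$.

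Multiply all weights by $r/(1+2/d+\beta)$. Define the \emph{error} $E(v)$ as the load of $v$ minus $(r-\tau(v))$. Then $E=\tO(1)$ everywhere, and for $v\notin\Phi$,
\[
E(v)=ra(v)/d+re(v)+(\tau(v)-\bar\tau)\one_A(v)+\tO(\Delta^{-1/2}).
\]
To \emph{clear} a vertex $x$ is to subtract $E(x)/d_{R^*}(x)$ from the weight of each of its edges. Clear all vertices simultaneously. The new error at $v$ is
\[
-\frac2d\sum_{x\in N_{R^*}(v)}E(x)+\tO(\Delta^{-1/2}).
\]
This is always $\tO(1)$. For $v\notin\Phi$ it is $O(\rho)$, by the bounds on $Z$, on $\Sigma_v$, and on the numbers of neighbours in $U_0$ and $Y'$. Clear all vertices again. As each vertex has $\tO(1)$ moved neighbours, all errors are now $O(\rho)$.

Next clear the vertices of $A$. Finally, let each vertex of $B$ cancel its error by equal changes on its edges to $Y'$. The error is now zero outside $Y'$, and on $Y'$ it is $O(\rho/\zeta)=O(1/\lambda)$. These corrections change each weight by $\tO(1/\Delta)$. So each weight is $2r/d+\tO(\Delta^{-1/2})$, which lies in $[0,1]$.

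The incidence matrix of a bipartite graph is totally unimodular. Hence $R^*$ has a spanning subgraph $R$ in which each degree is the floor or the ceiling of the load. This gives (a) for some $Y\subseteq Y'$, and (b) follows.
\end{proof}

\subsection{Decomposition theorem}

\begin{theorem}\label{t:dec}
There are a partition $(A,B)$ of $V(G)$, a set $Z$ with $|N(v)\cap Z|=\tO(\Delta^{3/5})$ for all $v$, and a partition of $E(G)$ into a matching $M_0$ and spanning subgraphs $R$, $R_1,\dots,R_m$, $F_1,\dots,F_{\ell/2}$, where $\ell\le\Delta/(q\lambda)$, with the following properties.
\begin{itemize}
\item[(i)] $R$ is bipartite with sides $A,B$ and has minimum degree at least $\Delta/2-2\Delta^{2/3}$. The matching $M_0$ lies inside $A$. Each $N(v)$ has $\Delta/2+\tO(\sqrt\Delta)$ vertices in each of $A$ and $B$, and $\delta\Delta/2+\tO(\sqrt\Delta)$ in $V(M_0)$.
\item[(ii)] Each $R_i$ is bipartite. For some $r_i\ge\Delta^{9/10}$, it has degree $r_i-1$ on a set $Y_i$ contained in one of its sides, and degree $r_i$ elsewhere. The sets $Y_i$ are disjoint subsets of $Z$.
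\item[(iii)] Each $F_i$ has degrees in $\{2,3\}$. It has $O(\lambda^2)$ vertices of degree $3$ in each $N(v)$, and at most $\Delta$ in each $N^2(v)$. A vertex has degree $3$ in at most one $F_i$, and only if it belongs to $Z$.
\end{itemize}
\end{theorem}

\begin{proof}
By Hall's theorem there is a permutation $\pi$ of $V(G)$ with $\pi(v)\in N(v)$ for all $v$. The edges $v\pi(v)$ form a $2$-regular multigraph. Colour it with $1/\delta$ colours by Lemma~\ref{l:random}, and let $M$ be one colour class. By (P2), we may assume that $M$ covers $2\delta\Delta+\tO(\sqrt\Delta)$ vertices of each neighbourhood.

Apply Lemma~\ref{l:block} to $G$ and $M$ with $Z=\emptyset$, $z=\Delta^{-2/5}$, $\gamma=\delta$ and $r=\lfloor\Delta/2-\Delta^{2/3}\rfloor$. Let $M_0$ be the set of edges of $M$ inside $A$. This gives (i). The remaining graph has degree $d_1=\Delta-r$ outside $Y$ and degree $d_1+1$ on $Y$. Put $Z=Y$.

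Let $\ell$ be the power of two with $\Delta/(2q\lambda)<\ell\le\Delta/(q\lambda)$. Choose integers $d_1>\dots>d_{m+1}=\ell$ with all ratios $d_{i+1}/d_i$ in $[2/3,9/10]$. Then $m=O(\lambda^{1/5})$. For $i=1,\dots,m$, apply Lemma~\ref{l:block} to the remaining graph with the empty matching, $\gamma=0$ and $r_i=d_i-d_{i+1}$. Remove the resulting subgraph $R_i$ and add the resulting set $Y_i$ to $Z$. Each application multiplies $z$ by at most $6q\lambda^2$. So throughout we have $z\le\Delta^{-2/5}\exp(O(\lambda^{2/5}))$. This justifies the applications and gives (ii) and the bound on $Z$.

What remains has degrees in $\{\ell,\ell+1\}$. Orient it so that in-degree and out-degree differ by at most one at each vertex, and split each vertex into an in-copy and an out-copy. We get a bipartite graph with degrees in $\{\ell/2,\ell/2+1\}$. Call the copies of larger degree \emph{heavy}.

A bipartite graph with degrees in $\{2c,2c+1\}$ decomposes into closed trails and open trails, with each vertex of odd degree ending exactly one open trail. Distribute the edges of each trail alternately between two halves, tossing a fair coin for each trail. Both halves have degrees in $\{c,c+1\}$. Each heavy copy stays heavy in exactly one half, and a coin affects at most two heavy copies. By Hoeffding's inequality, we may assume that whenever a set $N(v)$ or $N^2(v)$ has $n$ heavy copies, it has at most $n/2+\lambda\sqrt n\le(\sqrt{n/2}+\lambda)^2$ in each half.

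Repeat this until there are $\ell/2$ parts, each with degrees in $\{1,2\}$. A set that started with $n$ heavy copies has at most $(\sqrt{2n/\ell}+4\lambda)^2$ in each part. We have $n=\tO(\Delta^{3/5})$ for $N(v)$ and $n=\tO(\Delta^{8/5})$ for $N^2(v)$. Identifying the two copies of each vertex gives (iii).
\end{proof}

\section{Total-colouring $C_4$-free graphs with large maximum degree}
\label{s:col}

\begin{theorem}\label{t:main}
There is $\Delta_0$ such that every $C_4$-free graph with maximum degree $\Delta\ge\Delta_0$ is $(\Delta+1)$-total-colourable.
\end{theorem}

The proof uses three lemmas. Lemma~\ref{l:ext} finishes a bipartite block whose uncoloured vertices lie on one side. Lemmas~\ref{l:match} and~\ref{l:stable} supply the matchings and the stable sets that bring the block $R$ into this form.

\begin{lemma}\label{l:ext}
There is a constant $C$ with the following property. Let $R$ be a bipartite graph with degree $k-1$ on a set $U$ contained in one side, and degree $k$ elsewhere. Let $K$ be any graph on $U$ of maximum degree at most $k/C$. Then $R$ has a proper $k$-edge-colouring in which vertices adjacent in $K$ miss different colours.
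\end{lemma}

\begin{proof}
Start with a $k$-edge-colouring given by K\"onig's theorem. If $k<C$ there is nothing more to do. For a set $\Gamma$ of colours, let $K_\Gamma$ be the subgraph of $K$ induced by the vertices whose missing colour is in $\Gamma$.

Suppose that $|\Gamma|$ is even. Split $\Gamma$ into halves, and match the colours of one half with those of the other. For matched colours $c,c'$, a maximal path coloured $c,c'$ has both ends in $U$. It therefore has even length, so one end misses $c$ and the other misses $c'$. Thus the vertices of $K_\Gamma$ are paired, with one vertex of each pair in each half. By exchanging colours on the paths, we can decide freely for each pair which vertex goes to which half. We use this freedom in two ways.

First, we can separate the ends of all edges of any one matching of $K_\Gamma$. Indeed, the union of this matching and the pairing is bipartite.

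Second, suppose that $K_\Gamma$ has maximum degree at most $m$, and decide at random. A vertex has more than $m/2+m^{2/3}$ neighbours in some half with probability at most $2\exp(-2m^{1/3})$. This event shares coins with at most $2m^2$ others. By the Local Lemma there is a constant integer $m_*\ge216$ such that, for $m\ge m_*$, both halves can be given maximum degree at most $m'=m/2+m^{2/3}$. Since $(m')^{1/3}\le(m/2)^{1/3}+1$, the bound after $i$ such halvings is at most $((m/2^i)^{1/3}+5)^3$.

Let $C=2^{2m_*+2}$, and let $|\Gamma|$ be the power of two in $(k/2,k]$. At most $\lceil\log_2(k/C)\rceil$ levels of halving of the second kind bring all degrees down to at most $m_*$. Each remaining graph is a union of $2m_*$ matchings, so $2m_*$ levels of the first kind remove all its edges. The choice of $C$ leaves enough levels for this. Afterwards no edge of $K_\Gamma$ joins two vertices that miss the same colour, and the colours outside $\Gamma$ are untouched. Do this with $\Gamma$ the first $|\Gamma|$ colours, and then with $\Gamma$ the last $|\Gamma|$ colours.
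\end{proof}

For a vertex $x$ of a graph $H$, let $\nu_H(x)$ be the average degree of its neighbours.

\begin{lemma}\label{l:match}
Let $H$ be a bipartite subgraph of $G$ with sides $X,X'$, and let $\Delta/4\le d\le\Delta$. Suppose that $|d_H(v)-d|\le\sqrt\Delta/\lambda$ and $\nu_H(v)=d+\tO(1)$ for all $v$, and that
\[
\nu_H(x)+\delta/2\le\nu_H(x')\qquad\text{for all }x\in X,\ x'\in X'.
\]
Form $H'$ by keeping each edge independently with probability $1/q$. Then there is for each vertex a negligible event, determined by the edges at bounded distance from it, such that if none of these events occurs then $H'$ has a matching covering $X$.
\end{lemma}

\begin{proof}
Weight $H'$ as in~\eqref{e:load}, with $w=q/d$ and $g=Q1-1$. The loads are $1+gh+Qh$. By (P1), $g(v)=\tO(\Delta^{-1/2})$ outside a negligible event. Below we apply (P1) to terms that are small only outside negligible events. This is justified by truncation: the terms are always at most $\Delta^{O(1)}$, so their means change by $\Delta^{-\omega(1)}$.

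Put $\kappa=(q-1)/d$. For an edge $xy$ of $H$, let $g_{xy}$ be the value of $g(y)$ computed as if $xy$ were kept. It has mean $d_H(y)/d-1+\kappa$ and variance $\kappa(d_H(y)-1)/d$. The hypothesis on degrees gives $\mathbb E[g_{xy}^2]=\kappa+o(1/\Delta)$. For an edge $vx$ of $H$, put
\[
h_{vx}=g_{vx}^2+w\sum_{y\in N_H(x)\setminus\{v\}}\one[xy\in E(H')]\,g_{xy}.
\]
If $vx$ is kept, then $h(x)=h_{vx}+wg(v)$. We have
\[
\mathbb E[h_{vx}]=2\kappa+\frac{\nu_H(x)-d}{d}+o(1/\Delta).
\]
The terms in the sum defining $h_{vx}$ are independent and, with the factor $w$, of size $\tO(\Delta^{-3/2})$. So $h_{vx}=\tO(1/\Delta)$ outside a negligible event. It follows that $h=\tO(1/\Delta)$, that the weights are positive, and that the load of $v$ is
\[
1+w\sum_{x\in N_H(v)}\one[vx\in E(H')]\,h_{vx}+\tO(\Delta^{-3/2}).
\]
Since $H$ is bipartite and $C_4$-free, the terms of this sum depend on disjoint sets of edges. Also, $h_{vx}$ does not depend on the edge $vx$. With the factor $w$, the terms have size $\tO(\Delta^{-2})$. By (P1), outside a negligible event the load of $v$ is
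\[
1+2\kappa+\frac{\bar\nu(v)-d}{d}+o(1/\Delta),
\]
where $\bar\nu(v)$ is the average of $\nu_H$ over $N_H(v)$.

Every value of $\bar\nu$ on $X$ exceeds every value on $X'$ by at least $\delta/2$. So every load in $X$ exceeds every load in $X'$. Summing the weights of the edges at a set $S\subseteq X$ gives $|N_{H'}(S)|\ge|S|$, and Hall's theorem applies.
\end{proof}

\begin{lemma}\label{l:stable}
Let $D$ be large and let $J$ be a $C_4$-free graph of maximum degree at most $D$. There is a random stable set of $J$ that contains each vertex with probability at least $(\ln D)/(10D)$. Whether it contains $x$ is determined by independent variables attached to the vertices within distance $O(\log D)$ of $x$.
\end{lemma}

\begin{proof}
Put $V_0=V(J)$, $D_0=D$ and $D_{i+1}=D_i/2+D_i^{2/3}$. For $0\le i\le\frac12\log_2D$, suppose that $J[V_i]$ has maximum degree at most $D_i$. Activate each vertex of $V_i$ independently with probability $1/(2D_i)$. A vertex of $V_i$ has no active neighbour with probability at least $1/2$. It \emph{survives} if it has no active neighbour and wins a private coin toss, biased so that the probability of survival is exactly $1/2$. The active survivors join the stable set. Let $V_{i+1}$ consist of the inactive survivors with at most $D_{i+1}$ surviving neighbours. The set obtained is stable, and the dependence is as stated.

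Condition on $x\in V_i$ being an inactive survivor. A neighbour $y$ of $x$ has at most two neighbours in $N_J(x)\cup\{x\}$, and the other neighbours of distinct such $y$ form disjoint sets. So the neighbours of $x$ in $V_i$ survive independently, each with probability at most $1/2+1/D_i$. By Chebyshev's inequality, $x\in V_{i+1}$ with conditional probability $1-O(D_i^{-1/3})$.

Since $D_i\ge\sqrt D$, it follows that $\Pr(x\in V_i)/D_i\ge(1-o(1))/D$ for every $i$ in the range. So step $i$ puts $x$ in the stable set with probability at least $(1-o(1))/(4D)$. These events are disjoint, and we sum over $i$.
\end{proof}

\subsection*{Proof of Theorem~\ref{t:main}}

It suffices to treat regular graphs. Indeed, let $G$ have $n$ vertices, and properly edge-colour $K_{n,n}$ using $V(G)$ as the set of colours. Take a copy of $G$ for each vertex of $K_{n,n}$. For each edge $ij$ whose colour $v$ has degree less than $\Delta$, join the copies of $v$ indexed by $i$ and $j$. The new edges form a matching, and two copies of $G$ are joined by at most one of them, so no $C_4$ is created. Repeating this embeds $G$ in a $\Delta$-regular $C_4$-free graph.

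Fix $\delta\le1/(3C)$ and apply Theorem~\ref{t:dec}. Call a colour \emph{full} if, for every vertex $v$, it appears on $v$ or on an edge at $v$. Every colour that we use will be full.

For each $i$, apply Lemma~\ref{l:ext} to $R_i$ and $G[Y_i]$ with $r_i$ new colours, and give each vertex of $Y_i$ its missing colour. This is possible since $G[Y_i]$ has maximum degree $\tO(\Delta^{3/5})$.

The \emph{item} of a vertex $v$ is its edge of $M_0$ if it has one, and is $v$ itself otherwise. We shall colour all items and all the $F_i$ in \emph{rounds} of $q$ new colours. Each colour is made full with edges of $R$ and vertices of $V(M_0)$. At the start of a round we use the following notation:
\begin{itemize}
\item $R$ is the uncoloured part of the original block $R$;
\item $W$ is the set of vertices whose item is uncoloured;
\item $U\subseteq A$ is the set of uncoloured vertices of $V(M_0)$;
\item $k$ is the number of unused colours among the $\Delta+1$;
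\item $d_0$ is $k$ minus twice the number of uncoloured graphs $F_i$.
\end{itemize}
Since the used colours are full, each vertex has exactly $k$ uncoloured elements among itself and its edges. Hence
\begin{equation}\label{e:deg}
d_R(v)=d_0-\one_W(v)-\one_U(v)\qquad(v\notin Z),
\end{equation}
and for $v\in Z$ the degree is this or one less. We shall maintain the following property.
\begin{itemize}
\item[(I)] The rounds have used $O(\Delta b^{-1/4})$ colours. For some $\omega$, each $N(v)$ has $\omega\Delta/2+O(\Delta/b)$ vertices in each of $W\cap A$ and $W\cap B$. Each $N(v)$ has $\delta\Delta/2+O(\Delta b^{-1/8})$ vertices in $U$.
\end{itemize}
In particular, $N_R(v)$ contains all but $o(\Delta)$ of the neighbours of $v$ on the other side, and $d_0=\Delta/2+o(\Delta)$.

A \emph{proposal} consists of sets $I_j$ and $T_j$, for $1\le j\le q$, as follows. The $I_j$ are disjoint sets of uncoloured items or uncoloured edges of the $F_i$, and no two elements of the same $I_j$ are adjacent or incident. We write $S_j$ for the set of vertices that belong to $I_j$ or are ends of edges of $I_j$. The $T_j\subseteq U\setminus S_j$ are disjoint stable sets of $G$, and no vertex of $T_j$ is adjacent to a vertex belonging to $I_j$.

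Given a proposal and a number $\sigma$ with $0\le\sigma\le2\Delta/q$, we define two quantities for $x\notin S_j$, both averages over $y\in N_R(x)\setminus S_j$. Let $n_j(x)$ be the average of $|N_R(y)\cap S_j|-\sigma$, and let $t_j(x)$ be the average of $|N_R(y)\cap T_j|$.

\begin{claim}\label{c:round}
Suppose that (I) holds, and that a proposal satisfies the following for every $j$.
\begin{itemize}
\item[(R1)] For all $v$, $\bigl||N_R(v)\cap S_j|-\sigma\bigr|\le\sqrt\Delta/(2\lambda)$ and $|N_R(v)\cap T_j|=\tO(1)$. Also $n_j=\tO(1)$.
\item[(R2)] For $x\in A\setminus S_j$ and $x'\in B\setminus S_j$, we have $n_j(x')\ge n_j(x)-\delta/4$. If moreover $x\notin T_j$, then $n_j(x')\le n_j(x)+t_j(x)-1$.
\end{itemize}
Then the colouring extends by $q$ full colours, the $j$th of which is given to $I_j$, to a subset of $T_j$ and to a matching of $R$.
\end{claim}

\begin{proof}
Let $H_j=R-S_j$, $H_j^-=H_j-T_j$ and $d=d_0-\sigma$. By~\eqref{e:deg} and (R1), the degrees of both graphs are within $\sqrt\Delta/\lambda$ of $d$. By~\eqref{e:deg} and (I), for $x\in A\setminus S_j$ and $x'\in B\setminus S_j$,
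\[
\nu_{H_j}(x)=d-\omega-n_j(x)+o(1),\qquad
\nu_{H_j}(x')=d-\omega-\delta-n_j(x')+o(1).
\]
Deleting $T_j$ lowers the first value by $t_j(x)=\tO(1)$. It changes the second by $o(1)$, since $x'$ loses $\tO(1)$ neighbours, each of degree within $\sqrt\Delta$ of $d$. By (R2), Lemma~\ref{l:match} therefore applies to $H_j$ with $X=B\setminus S_j$, and to $H_j^-$ with $X=A\setminus(S_j\cup T_j)$.

Label the edges of $R$ independently and uniformly from $\{1,\dots,q\}$. We may assume that, for each $j$, the edges of $H_j$ labelled $j$ contain a matching covering $B\setminus S_j$ and a matching covering $A\setminus(S_j\cup T_j)$. By the Mendelsohn--Dulmage theorem~\cite{MD}, if a subset of each side of a bipartite graph is covered by a matching, then one matching covers both subsets. Give the $j$th colour to such a matching, to $I_j$, and to the vertices of $T_j$ that the matching misses.
\end{proof}

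\begin{claim}\label{c:select}
Let $p_A,p_B,p_U\in[0,b^5/\Delta]$. Let $\mathcal X_A,\mathcal X_B,\mathcal X_U$ be families of subsets of $W\cap A$, $W\cap B$ and $U$ respectively. Suppose that the sets have size at most $\Delta^2$ and that each vertex lies in $\Delta^{O(1)}$ of them. Then there is a proposal in which the $I_j$ consist of items, $|N(v)\cap(S_j\cup T_j)|=\tO(1)$ for all $v$ and $j$, and every $X\in\mathcal X_A$ satisfies
\begin{align*}
|X\cap S_j|&=p_A|X|+\tO(\sqrt\Delta)&&\text{for all }j,\\
\textstyle\bigl|X\cap\bigcup_jS_j\bigr|&=qp_A|X|+O(q^{2/3})&&\text{if }|X|\le\Delta .
\end{align*}
The same holds for $\mathcal X_B$ with $p_B$, and for $\mathcal X_U$ with $p_U$ and the sets $T_j$. If $p_A=p_B=0$, the $I_j$ are empty.
\end{claim}

\begin{proof}
Put $D=\exp(b^6)$. Call the uncoloured items and the vertices of $U$ \emph{candidates}. The candidates among an edge of $M_0$ and its two ends form one group, and every other candidate forms a group by itself. Independently, each group marks at most one of its candidates with an index $j\le q$, each pair (candidate, index) having probability $D/\Delta$.

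By (P1), we may assume that each $N(v)$ contains at most $3D$ vertices that are marked $j$ or are ends of an edge marked $j$. A vertex of $X$ stands for its item if $X\in\mathcal X_A\cup\mathcal X_B$, and for itself if $X\in\mathcal X_U$. We may also assume that each $X$ receives $D|X|/\Delta+\tO(\sqrt\Delta)$ marks of each index and, if $|X|\le\Delta$, receives $qD|X|/\Delta+O(\lambda\sqrt{qD})$ marks in all. Fix the marks.

For each $j$, apply Lemma~\ref{l:stable}, with degree bound $3D$, to the subgraph of $G$ induced by the vertices marked $j$. Each of them is chosen with probability at least $b^5/D$. Thin the stable set with private coins so that this probability becomes exactly $p\Delta/D$, where $p$ is the relevant one of $p_A,p_B,p_U$. Choose each marked edge independently with probability $p_A\Delta/D$. Among the chosen candidates marked $j$, the items form $I_j$ and the vertices of $U$ form $T_j$.

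Each choice shares variables with at most $D^{O(\log D)}=\exp(O(b^{12}))=q^{o(1)}$ others. So by (P2) we may assume the stated estimates.
\end{proof}

We now run the rounds in four stages. The family $\mathcal X_U$ always includes the sets $N(v)\cap U$. Thus a round removes at most $qp_U\Delta+O(q^{2/3})$ vertices from each of them.

In Stages 1 and 2 we take $\sigma=0$ and use the proposal of Claim~\ref{c:select}. The families consist of the intersections of all $N(v)$ and all $N_R^2(v)$ with $W\cap A$, $W\cap B$ and $U$. Then (R1) holds. Define numbers $\omega_A,\omega_B$, initially $1$, by multiplying $\omega_X$ by $1-qp_X$ after each round. There are at most $\Delta/q$ rounds, so for $X\in\{A,B\}$,
\begin{equation}\label{e:track}
|N(v)\cap W\cap X|=\omega_X\Delta/2+O(\Delta q^{-1/3}).
\end{equation}
By $C_4$-freeness and Claim~\ref{c:select}, for $x\in X\setminus S_j$,
\begin{equation}\label{e:n}
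n_j(x)=p_X\frac{|N_R^2(x)\cap W|}{d_R(x)}+o(1).
\end{equation}
Similarly, using (I), for $x\in A\setminus(S_j\cup T_j)$,
\begin{equation}\label{e:t}
t_j(x)=(\delta/2+o(1))\,p_U\Delta+o(1).
\end{equation}

\medskip\noindent\textbf{Stage 1: most of the items.}
As long as $\omega_B\ge1/b$, use
\[
p_A=\frac{b^3-b^2}{\omega_A\Delta},\qquad p_B=\frac{b^3}{\omega_B\Delta},\qquad p_U=\frac{b^{5/2}}\Delta .
\]
A round lowers $\omega_B$ by $qb^3/\Delta$ and $\omega_A$ by $q(b^3-b^2)/\Delta$. So the stage uses at most $\Delta/b^3$ colours, and throughout $\omega_B\le\omega_A\le\omega_B+1/b$ and $p_A,p_B\le b^4/\Delta$. Each $N(v)$ loses $O(\Delta b^{-1/2})$ vertices of $U$. Hence (I) is maintained.

During this stage, $N_R(y)$ contains all but $O(\Delta/b^3)$ of the neighbours of $y$ on the other side. So by~\eqref{e:track} and~\eqref{e:n}, $n_j$ equals $(b^3-b^2)/2+O(b)$ on $A$ and $b^3/2+O(b)$ on $B$. By~\eqref{e:t}, $t_j$ is of order $b^{5/2}$. Thus (R2) holds and Claim~\ref{c:round} applies. At the end, $\omega_A,\omega_B\le2/b$.

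From now on we take $\omega=0$ in (I), and $p_U=b^{1/8}/\Delta$. The remaining stages will use $O(\Delta b^{-1/4})$ colours in all. They therefore remove $O(\Delta b^{-1/8})$ vertices of $U$ from each $N(v)$, and (I) is maintained to the end. To verify (R2), it will suffice to check that $n_j=o(1)$ and that~\eqref{e:t} holds.

\medskip\noindent\textbf{Stage 2: thinning the remaining items.}
Run $\lceil\Delta b^{-1/4}/q\rceil$ rounds with $p_A=p_B=b^{1/2}/\Delta$. By~\eqref{e:n}, $n_j=O(b^{-1/2})+o(1)$, so Claim~\ref{c:round} applies. At the end, $\omega_A,\omega_B\le\exp(-b^{1/4})$. By~\eqref{e:track}, we then have $|N(v)\cap W|\le\Delta\lambda^{-20}$ for all $v$.

\medskip\noindent\textbf{Stage 3: the last items.}
Distribute the uncoloured items independently and uniformly among $\lceil\Delta\lambda^{-10}\rceil$ classes. We may assume that the vertices whose items lie in any one class number $O(\lambda^2)$ in each $N(v)$, and at most $\Delta/\lambda$ in each $N^2(v)$. Split each class greedily into $O(\lambda^2)$ classes containing no two adjacent vertices. Add empty classes to make the total a multiple of $q$. We get $O(\Delta\lambda^{-8})$ classes, which we use $q$ at a time as the sets $I_j$, with $\sigma=0$. Then $n_j=O(1/\lambda)$.

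Let $P_j$ be the set of vertices in $S_j$ or adjacent to $S_j$. For any $x$, the number of walks of length three from $x$ to $S_j$ is at most $\Delta^2/\lambda+O(\lambda^2\Delta)$. So $|N^2(x)\cap P_j|=o(\Delta^2)$. By (I), for $x\in A$ the set
\begin{equation}\label{e:X}
X_{x,j}=(U\setminus P_j)\cap\bigcup_{y\in N_R(x)\setminus S_j}\bigl(N_R(y)\setminus\{x\}\bigr)
\end{equation}
has $(\delta/4+o(1))\Delta^2$ vertices. In each round, apply Claim~\ref{c:select} with $p_A=p_B=0$ and with the sets $X_{x,j}$ in $\mathcal X_U$. Delete $P_j$ from the resulting set $T_j$. Together with our sets $I_j$, this is a proposal satisfying (R1) and~\eqref{e:t}, so Claim~\ref{c:round} applies. At the end, $W=\emptyset$.

\medskip\noindent\textbf{Stage 4: the graphs $F_i$.}
We spend one round on each $F_i$, which takes $q\ell/2\le\Delta/\lambda$ colours in all. Let $I_1,\dots,I_q$ be the classes of the random colouring of $F_i$ given by Lemma~\ref{l:random}, and put $\sigma=2d_0/q$. By Theorem~\ref{t:dec}(iii) and (P2), outside a negligible event,
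\[
|N_R(v)\cap S_j|=\sigma+O(\lambda\sqrt{\Delta/q}).
\]

To estimate $n_j(x)$, let $X_0$ be the set of vertices whose membership in $S_j$ shares a variable with that of a vertex of $N_R(x)\cup\{x\}$. Then $|X_0|=O(\Delta)$, and $|X_0\cap S_j|=O(\Delta/q)$ outside a negligible event. Reveal the variables that determine $L=N_R(x)\setminus S_j$. This does not affect the vertices of
\[X_1=\bigcup_{y\in L}N_R(y)\setminus X_0 .
\]
The set $X_1$ has $d_0|L|+O(\Delta)$ vertices, of which at most $\Delta$ have degree $3$ in $F_i$. By (P2), outside a negligible event,
\[
|X_1\cap S_j|=\sigma|L|+O(\Delta/q)+O(\lambda\Delta/\sqrt q)=\sigma|L|+o(\Delta).
\]
We may assume that all these estimates hold, and so $n_j=o(1)$.

Choose the sets $T_j$ as in Stage~3, taking $P_j=S_j$ in~\eqref{e:X}. This is a proposal, because the $I_j$ contain only edges. Again (R1) and~\eqref{e:t} hold, and Claim~\ref{c:round} applies.

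\medskip
After Stage 4, the only uncoloured elements are the edges of $R$ and the vertices of $U\subseteq A$. All used colours are full, so $R$ has degree $k-1$ on $U$ and degree $k$ elsewhere. By (I), $k\ge\Delta/3$ and $G[U]$ has maximum degree at most $\delta\Delta\le k/C$. Apply Lemma~\ref{l:ext} with $K=G[U]$ and the $k$ unused colours, and give each vertex of $U$ its missing colour. This completes a $(\Delta+1)$-total-colouring of $G$.\qed

\medskip
The class studied in~\cite{MFT} has maximum degree $3$ and separates the complexities of edge-colouring and total-colouring. We obtain such a class for every large degree.

\begin{corollary}
Fix $\Delta\ge\max(\Delta_0,3)$. On $C_4$-free graphs of maximum degree $\Delta$, edge-colouring is NP-complete and the total chromatic number can be computed in polynomial time.
\end{corollary}

\begin{proof}
The second statement follows from Theorem~\ref{t:main}. For the first, recall that deciding whether a $\Delta$-regular graph is $\Delta$-edge-colourable is NP-complete~\cite{LG}. Fix a $\Delta$-regular bipartite $C_4$-free graph $J$ and an edge $xy$ of $J$. Replace each edge $uv$ of the input by a new copy of $J-xy$ and the edges $ux$ and $vy$. The result is $\Delta$-regular and $C_4$-free. In any $\Delta$-edge-colouring of it the colour classes are perfect matchings, so by parity $ux$ and $vy$ have the same colour. Conversely, a $\Delta$-edge-colouring of the input extends to the copies by K\"onig's theorem.
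\end{proof}

\end{document}
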